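\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newcommand{\ma}{\mathbf}
\newcommand{\x}{\ma{x}}
\newcommand{\y}{\ma{y}}
\newcommand{\z}{\ma{z}}
\newcommand{\w}{\ma{w}}
\newcommand{\h}{\ma{h}}
\renewcommand{\v}{\ma{v}}
\renewcommand{\u}{\ma{u}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bfP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}

\begin{document}

\title{Integral Points on Cubic Hypersurfaces in Nine Variables}
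\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $g\in\Z[x_1,\ldots,x_n]$ be a cubic polynomial, with homogeneous cubic part $g_0$. This paper is about the extent to which congruences decide whether $g$ has integer zeros. We say that $g$ satisfies the \emph{Congruence Condition} if it has a zero modulo every prime power, or equivalently a zero in $\Z_p^n$ for every prime $p$. We write $s(g_0)$ for the dimension of the singular locus of the projective hypersurface $g_0=0$, with $s(g_0)=-1$ when $g_0$ is non-singular.

Browning and Heath-Brown \cite{BHB} showed that the Congruence Condition guarantees infinitely many integer zeros when $g_0$ is non-degenerate and $n\ge 11+s(g_0)$. They asked whether Hooley's method for forms in nine variables \cite{H1,H2} could be made to work for polynomials.

The statement they proved becomes false in nine variables. Let $N$ be the norm form of a cubic field in which $p$ is inert. A form congruent to $N(\x)+pN(\y)+p^2N(\z)$ modulo $p^3$ has no non-trivial $p$-adic zero, and we may choose such a form $F$ to be non-singular. Let $\ma{b}$ be a non-singular zero of $F$ modulo some other prime $r$, and put
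\[
g(\x)=F(r\x-\ma{b}).
\]
This has the zero $\ma{b}/r$, which is integral at all primes but $r$, and it has a zero in $\Z_r^9$ by Hensel's lemma. However $\ma{b}/r$ is its only rational zero.

We shall call $g$ \emph{conical} if $g(\x)=g_0(\x-\x_0)$ for some vector $\x_0$. When $g_0$ is non-degenerate, $\x_0$ is the only point at which all the second derivatives of $g$ vanish, and so it is rational. We call $g$ \emph{exceptional} if $n=9$, $g$ is conical, and $g_0$ has no non-trivial zero over $\Q_p$ for some $p$. An exceptional polynomial has at most one integer zero. Our main result answers the question above, and shows that there are no other exceptions.

\begin{thm}\label{main}
Let $g\in\Z[x_1,\ldots,x_n]$ be a cubic polynomial satisfying the Congruence Condition. Suppose that $g_0$ is non-degenerate and that
\[
n\ge 10+s(g_0).
\]
Then $g$ has infinitely many integer zeros, unless it is exceptional.
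\end{thm}

In particular, a non-singular cubic form in nine variables represents a non-zero integer over $\Z$ whenever it does so over every $\Z_p$. The proof also gives strong approximation: any finite collection of non-singular $p$-adic integer zeros, for distinct primes $p$, can be approximated by an integer zero.

We now compare this with earlier work. Skinner \cite{Sk} had required $n\ge18+s(g_0)$. A different line of results is expressed in terms of the $h$-invariant of $g_0$, which is at most $n$. Davenport and Lewis \cite{DL} treated $h\ge17$, Pleasants \cite{Pl} treated $h\ge16$, and Bernert \cite{Be} reached $h\ge14$. None of these results applies in nine variables.

For homogeneous equations more is known. Heath-Brown \cite{HB10} handled non-singular forms in ten variables, and Bonolis, Browning, Glas and Wang \cite{BBGW} have recently removed the non-singularity hypothesis. Hooley \cite{H1,H2} proved the Hasse principle and weak approximation for non-singular forms in nine variables. This amounts to the conical case of Theorem \ref{main} with $n=9$, and we shall quote it for that case.

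Thus Theorem \ref{main} brings polynomials with non-singular cubic part level with forms. It does not go beyond that point. An analogue for $n=8$ would contain the Hasse principle for non-singular forms in eight variables, which Hooley \cite{H8} obtained under a Riemann Hypothesis for Hasse--Weil $L$-functions, and which we have not been able to prove unconditionally.

When $n=9$, square-root cancellation in the complete exponential sums gives an error term of the same order as the main term. Hooley's idea, for which see also Katz \cite{K89}, is to show that the mean absolute value of the sums to prime modulus is less than their root mean square by a constant factor. This saves a small power of a logarithm.

Our principal task is to prove such an inequality for every non-conical $g$, including those for which the affine hypersurface is singular. We do so by moving the frequency along a line through the origin, a variation which has no effect when $g$ is homogeneous. We then find two critical values of a linear form on $g=0$ whose difference arises in only one way. The use of differences of critical values to control a Fourier transform goes back to Katz \cite[\S7.9]{ESDE}. Our second task is to treat square-full moduli, and frequencies on the dual variety, without losing the logarithmic saving.

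\begin{notat}
We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$, and $|\x|$ is the maximum norm. A star on a sum restricts it to reduced residues. Implied constants may depend on $g$, on the weight $w$ and on $\ve$. The letter $A$ denotes a sufficiently large constant depending on $g$. In \S\S\ref{s:circle}--\ref{s:end} we assume that $n=9$, that $g_0$ is non-singular and that $g$ is not conical.
\end{notat}

\section{The circle method}\label{s:circle}

The Gauss map of the smooth hypersurface $g_0=0$ is birational, so the Hessian of $g_0$ does not vanish identically on it. Its real points are Zariski dense. We may therefore fix a real zero $\boldsymbol{\xi}$ of $g_0$ at which the Hessian is non-zero. Let $w\ge0$ be a smooth function supported in a sufficiently small ball about $\boldsymbol{\xi}$, with $w(\boldsymbol{\xi})>0$. We set
\[
N(P)=\sum_{\x\in\Z^9,\ g(\x)=0}w(\x/P)
\]
and
\[
S_q(\v)=\sideset{}{^*}\sum_{a\bmod q}\ \sum_{\y\bmod q}e_q(ag(\y)-\v.\y).
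\]
The singular series and singular integral are
\[
\mathfrak{S}=\sum_{q=1}^\infty q^{-9}S_q(\ma{0}),\qquad
\mathfrak{I}=\int_\R\int_{\R^9}w(\x)e(tg_0(\x))\d\x\d t.
\]
We have $\mathfrak{I}>0$, since $\nabla g_0\ne\ma{0}$ on the support of $w$.

\begin{thm}\label{asym}
Suppose that $n=9$, that $g_0$ is non-singular and that $g$ is not conical. Then $\mathfrak{S}$ converges absolutely, and
\[
N(P)=(\mathfrak{S}\mathfrak{I}+o(1))P^6
\]
as $P\to\infty$. Moreover $\mathfrak{S}>0$ if $g$ has a non-singular zero in $\Z_p^9$ for every $p$.
\end{thm}

We take $Q=P^{3/2}$ and use the delta method in the form given by Heath-Brown \cite[Theorem 1]{HB96}. The indicator function of $m=0$ on $\Z$ is
\[
c_QQ^{-2}\sum_{q=1}^\infty\ \sideset{}{^*}\sum_{a\bmod q}e_q(am)h(q/Q,m/Q^2),
\]
where $c_Q\to1$, and $h(r,y)=0$ unless $r\le\max\{1,2|y|\}$. For $r\ll1$, \cite[Lemma 5]{HB96} gives
\[
\partial_y^jh(r,y)\ll_j r^{-1-j}\big(r^2+\min\{1,r^2/y^2\}\big).
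\]
Also $\int f(y)h(r,y)\d y\to f(0)$ as $r\to0$ for smooth $f$ of compact support, by \cite[Lemma 9]{HB96}.

Let $g_P(\x)=P^{-3}g(P\x)$. Fix a smooth function $\chi$ of compact support which equals $1$ on an interval containing $0$ and all the values of $g_P$ on the support of $w$. Then
\[
p_r(t):=\int\chi(y)h(r,y)e(-ty)\d y\ll(1+r|t|)^{-10},
\]
and $p_r(t)\to1$ as $r\to0$ for fixed $t$. Fourier inversion and Poisson summation give
\begin{equation}\label{eq:delta}
N(P)=c_QP^6\sum_{q\ll Q}q^{-9}\sum_{\v\in\Z^9}S_q(\v)I(q/Q,P\v/q),
\end{equation}
where
\[
I(r,\u)=\int p_r(t)J(t,\u)\d t,\qquad
J(t,\u)=\int w(\x)e(tg_P(\x)+\u.\x)\d\x.
\]

\begin{lem}\label{l:int}
For $r\ll1$ and large $P$ we have
\[
I(r,\u)\ll(1+|\u|)^{-7/2}(1+r|\u|)^{-10}.
\]
For fixed $q$ we have $I(q/Q,\ma{0})\to\mathfrak{I}$ as $P\to\infty$.
\end{lem}

\begin{proof}
If $\x$ and $\x+\y$ lie in the support of $w$, then $g_P(\x+\y)-g_P(\x)$ has gradient $\gg|\y|$ in $\x$, and all its derivatives in $\x$ are $O(|\y|)$. Integration by parts gives
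\[
|J(t,\u)|^2\ll\int_{|\y|\ll1}(1+|t||\y|)^{-10}\d\y\ll(1+|t|)^{-9}.
\]
Since $|\nabla g_P|\asymp1$ on the support, we also have $J(t,\u)\ll(1+|t|+|\u|)^{-20}$ unless $|t|\asymp|\u|$. The first assertion follows on integrating over $t$, and the second by dominated convergence.
\end{proof}

\section{The sum $S_q(\v)$ when $q$ is prime}\label{s:prime}

It is convenient to put
\[
\la_q(\v)=q^{-5}S_q(\v),\qquad \theta(q)=q^{-9}\sum_{\v\bmod q}|\la_q(\v)|.
\]
If $r\bar r+s\bar s=1$ then
\begin{equation}\label{eq:mult}
\la_{rs}(\v)=\la_r(\bar s\v)\la_s(\bar r\v),
\end{equation}
so that $\theta$ is multiplicative. The dual of the hypersurface $g_0=0$ is defined by a primitive, absolutely irreducible integral form $g^*$, of degree $3\cdot2^7=384$. The following bound is \cite[Lemma 5]{BHB}, which rests on work of Deligne and Katz. The finitely many primes of bad reduction are absorbed into $A$.

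\begin{lem}\label{l:p}
For every prime $p$ we have $|\la_p(\v)|\le A\,(p,g^*(\v))^{1/2}$.
\end{lem}

The goal of this section is the next estimate.

\begin{lem}\label{l:mean}
We have $\theta(p)\le1+O(1/p)$. Moreover there are a constant $\delta_0>0$ and a finite Galois extension $K/\Q$ such that $\theta(p)\le1-\delta_0$ for all large primes $p$ which split completely in $K$.
\end{lem}

We start with some geometry over $\C$. Let $U\subset\A^9$ be the hypersurface $g=0$, and let $X$ be its closure in $\bfP^9$. Let $D$ be the intersection of $X$ with the hyperplane at infinity $H_\infty$, given by $x_0=0$. Since $D$ is smooth, $X$ is irreducible and its singular locus is a finite set $\Sigma\subset U$. For $\v\ne\ma{0}$ let $\mc{X}(\v)$ be the union of $\Sigma$ with the set of smooth points of $U$ at which $\nabla g$ is proportional to $\v$.

\begin{lem}\label{l:crit}
There are an integer $N\ge2$ and a non-empty Zariski open set $\Omega\subset\A^9$, on which $g^*\ne0$, with the following properties.
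\begin{enumerate}
\item[(i)] For $\v\in\Omega$ we have $\mc{X}(\v)=\Sigma\cup\{\x_1,\ldots,\x_N\}$, where each $\x_i$ is a non-degenerate critical point of the function $\v.\x$ on $U\setminus\Sigma$. This function is injective on $\mc{X}(\v)$.
\item[(ii)] For some $\v\in\Omega$, and some ordering of the $\x_i$, the only solution of
\[
\v.\x_1-\v.\x_2=\v.\x'-\v.\x'',\qquad \x',\x''\in\mc{X}(\v),
\]
is $\x'=\x_1$, $\x''=\x_2$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the dual variety $X^*$ is a hypersurface. If it were not, then by biduality a general point of $X$ would lie on a line in $X$ along which the tangent hyperplane is constant. On this line the partial derivatives of the equation of $X$ are all multiples of one binary quadratic form, so the line meets $\Sigma$. As $\Sigma$ is finite, $X$ would be a cone with vertex in $\Sigma$, and $g$ would be conical.

Let $N$ be the degree of $X^*$. Biduality gives $N\ge2$. A general member of $X^*$ is tangent to $X$ at exactly one smooth point, where it cuts out an ordinary double point. It misses $\Sigma$, because $X^*$ is not a hyperplane. Moreover $H_\infty\notin X^*$, since $H_\infty$ meets $X$ transversally and misses $\Sigma$.

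The hyperplanes $\v.\x=ux_0$, together with $H_\infty$, form a line in the dual space. Projection from $H_\infty$ makes $X^*$ a finite cover of $\bfP^8$, which is generically unramified. So for general $\v$ the line meets $X^*$ in $N$ distinct general points. This gives (i).

For (ii) we let $\v$ approach the dual variety $D^*$ of $D$. Let $\gamma:X\setminus\Sigma\to\bfP^8$ be the morphism which extends $\x\mapsto[\nabla g(\x)]$. It is dominant by (i), and its restriction to $D$ is the Gauss map, which is birational onto $D^*$. Choose a general point $[\ma{d}]\in D$. It is the only point of $D$ above $\gamma([\ma{d}])$, and it lies on no component of $\gamma^{-1}(D^*)$ other than $D$.

Take local coordinates $y_1,\ldots,y_7,\eta$ at $\gamma([\ma{d}])$, with $D^*$ given by $\eta=0$. Then the functions $y_i\circ\gamma$ and $x_0$ are local coordinates on $X$ at $[\ma{d}]$, and $\eta\circ\gamma$ is a unit times $x_0^m$ for some $m\ge1$. Hence, as $[\v]\to\gamma([\ma{d}])$ with $\v\in\Omega$, exactly $m$ of the points $\x_i$ tend to $[\ma{d}]$. They take the form
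\[
L\big(e(j/m)\ma{d}+o(1)\big),\qquad 1\le j\le m,
\]
where $L\in\C$ and $|L|\to\infty$. The other points of $\mc{X}(\v)$ stay bounded, since they have no limit point on $D$. On passing to a subsequence we may assume that $L/|L|$ converges.

We claim that, for large $|L|$ and a suitable ordering, the vector $\x_1-\x_2$ has only one representation as a difference of points of $\mc{X}(\v)$.
\begin{itemize}
\item If $m=1$, take $\x_1$ to be the unbounded point, and $\x_2$ to be any other $\x_i$. A representation $\x'-\x''$ must have $\x'=\x_1$.
\item If $m\ge2$, the points of $|L|^{-1}\mc{X}(\v)$ tend to the $m$ vertices of a regular polygon centred at $\ma{0}$, one to each vertex, and otherwise to $\ma{0}$. A general real linear functional then has a unique maximum and a unique minimum on $\mc{X}(\v)$, both among the $m$ unbounded points. Take these to be $\x_1$ and $\x_2$.
\end{itemize}

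Near a vector $\v$ for which the claim holds, the points $\x\in\mc{X}(\v)$ are analytic functions of $\v$. The gradient of the function $\v\mapsto\v.\x(\v)$ is $\x(\v)$, because $\x(\v)$ either is constant or moves in a direction annihilated by $\v$. Thus if $(\x',\x'')\ne(\x_1,\x_2)$ the function $\v.(\x_1-\x_2-\x'+\x'')$ is not identically zero. A general nearby $\v$ satisfies (ii).
\end{proof}

We next transfer this information to finite fields.

\begin{lem}\label{l:var}
There is a finite Galois extension $K/\Q$ such that, for every large prime $p$ splitting completely in $K$, there are $\gg p^9$ vectors $\v\in\F_p^9$ with $g^*(\v)\ne0$ and
\[
\sum_{t\in\F_p^*}\big(|\la_p(t\v)|^2-1\big)^2\ge p/2.
\]
\end{lem}

\begin{proof}
For $\v\in\Omega$ put
\[
Y=\{((x_0:\x),u)\in X\times\A^1:\ \v.\x=ux_0\},
\]
and let $\pi:Y\to\A^1$ be the projection, which is proper. The variety $Y$ is the disjoint union of a copy of $U$ and of $B\times\A^1$, where $B$ is given by $g_0(\x)=\v.\x=0$. Since $g^*(\v)\ne0$, the variety $B$ is smooth, and so $\pi$ is smooth outside $\mc{X}(\v)$.

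The tuples $(\v,\x_1,\ldots,\x_N)$ satisfying Lemma \ref{l:crit}(ii) form a non-empty open subset of a finite \'etale cover of $\Omega$. Let $W$ be an irreducible component of this set. Choose $K$ so that $W$ and the points of $\Sigma$ are defined over $K$. After shrinking $W$, we may spread it out, together with the family $\pi$, over some $\mc{O}_K[1/M]$, in such a way that all the properties listed so far hold in every fibre. Fix a prime $\ell\mid M$.

The sheaves $R^i\pi_*\Ql$ are lisse outside the disjoint sections given by the critical values. The base has generic characteristic zero. Hence, by Abhyankar's lemma, these sheaves are tamely ramified in every fibre, including at infinity (see \cite[\S4.7]{K80}). Their stalks have bounded dimension.

If $p$ is large and splits completely, the Lang--Weil estimate supplies $\gg p^9$ points of $W(\F_p)$, and hence $\gg p^9$ vectors $\v$. We fix one of these and work over $\F_p$. Put $u_i=\v.\x_i\in\F_p$. For $t\ne0$ we have
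\begin{equation}\label{eq:ft}
p^4\la_p(t\v)=\sum_{\x\in U(\F_p)}e_p(-t\v.\x)=\sum_{u\in\F_p}\#\pi^{-1}(u)(\F_p)\,e_p(-tu).
\end{equation}

Since $Y$ is a local complete intersection of dimension $8$, the complex $\Ql[8]$ is perverse. The vanishing cycles functor, suitably shifted, preserves perversity and commutes with proper direct images \cite{BBD,Il}. Here the vanishing cycles are supported on the finite set $\mc{X}(\v)$. So the perverse cohomology sheaves of $R\pi_*\Ql[8]$ in non-zero degree have no vanishing cycles. They are lisse and tame on $\A^1$, hence geometrically constant, and they contribute nothing to \eqref{eq:ft}.

Let $\mc{P}$ be the perverse cohomology in degree zero, and let $\mu_u$ be the dimension of its vanishing cycles at $u$. Then $\mu_u=0$ unless $u\in\v.\mc{X}(\v)$, and $\sum_u\mu_u=O(1)$. Since $\x_1$ and $\x_2$ are non-degenerate, $\mu_{u_1}=\mu_{u_2}=1$.

We now apply Laumon's stationary phase theorem (\cite[\S\S2.3--2.4]{La}, or \cite[Chapter 7]{ESDE}). The Fourier transform of the tame perverse sheaf $\mc{P}$, restricted to $\mathbb{G}_m$, is $\mc{G}[1]$, where $\mc{G}$ is lisse, and tame at $0$. The wild inertia group at $\infty$ acts on $\mc{G}$ through
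\begin{equation}\label{eq:sp}
\bigoplus_u\mc{L}_u^{\oplus\mu_u},
\end{equation}
where $\mc{L}_u$ is the Artin--Schreier character attached to $t\mapsto -ut$. The trace function of $\mc{G}$ is \eqref{eq:ft}.

The weights of $\mc{P}$ and $\mc{G}$ are integers not exceeding $8$, and the Fourier transform takes pure constituents to pure constituents. Apart from the intersection complex, every composition factor of $\Ql[8]$ is supported on $\Sigma$. The direct image of the intersection complex is pure of weight $8$, by \cite[\S5]{BBD}. Hence a constituent of $\mc{P}$ of smaller weight is supported on $\v.\Sigma$, and contributes neither $\mc{L}_{u_1}$ nor $\mc{L}_{u_2}$ to \eqref{eq:sp}.

Let $\mc{F}$ be the direct sum of the constituents of $\mc{G}$ of weight $8$, and put $\mc{E}=\mc{F}\otimes\mc{F}^\vee$. This is pure of weight zero and of bounded rank. It is tame at $0$, and its slopes at $\infty$ are at most $1$. We have
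\[
|\la_p(t\v)|^2=\operatorname{tr}(\mathrm{Frob}_t\mid\mc{E})+O(p^{-1/2}).
\]

By Lemma \ref{l:crit}(ii), the non-trivial character $\mc{L}_{u_1-u_2}$ occurs exactly once in $\mc{E}$. Let $\mc{H}$ be the arithmetically irreducible constituent of $\mc{E}$ which contains it. Frobenius permutes the geometric constituents of $\mc{H}$ transitively. It also fixes this character, because $u_1-u_2\in\F_p$. It follows that $\mc{H}$ is geometrically irreducible and non-trivial, and occurs geometrically in no other constituent of $\mc{E}$.

If $\tau$ is the trace function of $\mc{H}$, Deligne's theorem \cite{De} and the Euler--Poincar\'e formula now give
\[
\sum_{t\ne0}\big(|\la_p(t\v)|^2-1\big)\overline{\tau(t)}=p+O(p^{1/2}),\qquad
\sum_{t\ne0}|\tau(t)|^2=p+O(p^{1/2}).
\]
The lemma follows from Cauchy's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mean}]
Taking $\v=\ma{0}$ in Lemma \ref{l:p}, we see that $g$ has $Z=p^8+O(p^{9/2})$ zeros modulo $p$. By Parseval's identity,
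\[
p^{-9}\sum_{\v\bmod p}|\la_p(\v)|^2=p^{-10}\big((p-1)^2Z+p^9-Z\big)=1+O(1/p).
\]
This gives the first assertion, and shows that
\[
2-2\theta(p)+O(1/p)=\frac{1}{p^9(p-1)}\sum_{\v\bmod p}\ \sum_{t\in\F_p^*}\big(|\la_p(t\v)|-1\big)^2.
\]
For the vectors in Lemma \ref{l:var} we have $|\la_p(t\v)|\le A$, so the inner sum is at least $p/(2(A+1)^2)$. The right-hand side is therefore $\gg1$.
\end{proof}

\section{The sum $S_q(\v)$ when $q$ is square-full}\label{s:full}

We treat squares of primes separately, since they are too numerous for the general estimate.

\begin{lem}\label{l:p2}
For every prime $p$ we have $|\la_{p^2}(\v)|\le A\,(p,g^*(\v))$.
\end{lem}

\begin{proof}
We may assume that $p$ is large. Splitting both $a$ and $\y$ into classes modulo $p$, we find that $|\la_{p^2}(\v)|$ is at most the number of pairs $(a,\y)\in\F_p^*\times\F_p^9$ with
\[
g(\y)=0,\qquad a\nabla g(\y)=\v.
\]
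For each $a$ the second system has no solution at infinity, and hence has $O(1)$ solutions. This suffices if $p\mid g^*(\v)$. Otherwise the system $g(\y)=0$, $\nabla g(\y)\wedge\v=\ma{0}$ has no solution at infinity. It then has $O(1)$ solutions, and each determines $a$.
\end{proof}

Now let $f$ be cube-full, and write $f=k^2l$ with $l$ square-free, so that $l\mid k$. Let $M(\y)$ and $M_0(\y)$ be the matrices of second derivatives of $g$ and $g_0$. Put
\[
\nu(\y)=\#\{\w\bmod l:\ l\mid M(\y)\w\}
\]
and
\[
\Phi_f(\v)=\sideset{}{^*}\sum_{a\bmod f}\ \sum_{\substack{\y\bmod k\\ k\,\mid\, a\nabla g(\y)-\v}}\nu(\y)^{1/2}.
\]
This function has period $k$. It is unchanged when $\v$ is multiplied by an integer coprime to $f$, which makes it insensitive to the twists in \eqref{eq:mult}. The next result follows the argument of \cite[\S6]{HB10} and \cite[\S4]{BHB}. We include the proof because we need it for $\Phi_f$ itself.

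\begin{lem}\label{l:full}
We have $|\la_f(\v)|\le f^{-1/2}\Phi_f(\v)$. Moreover, for any cube $\mc{B}\subset\R^9$ of side $V$, we have
\[
\sum_{\v\in\mc{B}\cap\Z^9}\Phi_f(\v)\ll f^{1+\ve}(V^9+f^3).
\]
\end{lem}

\begin{proof}
In $S_f(\v)$ write the variable as $\y+k\y_1+kl\y_2$, with $\y,\y_2$ running modulo $k$ and $\y_1$ modulo $l$. The sum over $\y_2$ is $k^9$ if $k\mid a\nabla g(\y)-\v$, and vanishes otherwise. Since $f\mid k^3$, the sum over $\y_1$ is then a quadratic exponential sum modulo $l$ with Hessian $aM(\y)$. Its modulus is at most $l^{9/2}\nu(\y)^{1/2}$, which proves the first assertion.

The cone $\{(\y,\w):M_0(\y)\w=\ma{0}\}\subset\A^{18}$ meets the diagonal only at the origin, so it has dimension at most $9$. The same holds modulo all large primes. We use this in two ways. First, the set of $\h$ for which $M_0(\h)$ has rank $r$ has dimension at most $r$. So it contains $O(H^r)$ integer points with $|\h|\le H$, for $H\ge1$. Secondly, for fixed $\w$, the solutions $\y$ of $l\mid M(\y)\w$ form a coset of the solutions of $l\mid M_0(\w)\y$, if there are any. Hence
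\begin{equation}\label{eq:nu}
\sum_{\y\bmod l}\nu(\y)\ll l^{9+\ve}.
\end{equation}

It is enough to prove the second assertion for $V=f^{1/3}$. Put $H=k/V=(k/l)^{1/3}$. We majorise the indicator function of $\mc{B}$ by a non-negative function whose Fourier transform is supported in $[-1/V,1/V]^9$. By Poisson summation our sum is
\[
\ll (V/k)^9\sideset{}{^*}\sum_{a\bmod f}\ \sum_{|\h|\le H}|T(a,\h)|,\qquad
T(a,\h)=\sum_{\y\bmod k}\nu(\y)^{1/2}e_k(a\h.\nabla g(\y)).
\]
We apply Cauchy's inequality over the classes of $\y$ modulo $l$, and use \eqref{eq:nu}. This gives
\begin{align*}
|T(a,\h)|^2&\ll l^{9+\ve}\sum_{\w\bmod k/l}\Big|\sum_{\y\bmod k}e_k\big(a\h.(\nabla g(\y+l\w)-\nabla g(\y))\big)\Big|\\
&=l^{9+\ve}k^9\,\#\{\w\bmod k/l:\ (k/l)\mid M_0(\h)\w\}.
\end{align*}
If $M_0(\h)$ has rank $r$, the product of its non-zero elementary divisors is $O(H^r)$. The last count is then $O((k/l)^{9-r}H^r)$. Since $k/l=H^3$, we obtain $T(a,\h)\ll l^\ve k^9H^{-r}$. There are $O(H^r)$ such vectors $\h$, and the lemma follows.
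\end{proof}

The form $g^*$ has $O(p^8)$ zeros modulo $p$. Thus Lemmas \ref{l:p2} and \ref{l:full} imply that
\begin{equation}\label{eq:theta}
\theta(p^2)\ll1,\qquad \theta(p^j)\ll p^{11j/20}\quad(j\ge3).
\end{equation}

\section{Proof of Theorem \ref{asym}}\label{s:end}

The estimates of the last two sections combine to give the following bound.

\begin{lem}\label{l:M}
There is a constant $\delta\in(0,1)$ such that, for all $R\ge2$ and $V\ge1$,
\[
\mc{M}(R,V):=\sum_{q\le R}\ \sum_{|\v|\le V}|\la_q(\v)|\ll RV^9(\log R)^{-\delta}+R^{4-\delta}.
\]
\end{lem}

\begin{proof}
We may assume that $R$ is large, and, by monotonicity, that $V\ge R^{1/4}$. Put
\[
u=(\log\log R)^2,\qquad y=R^{1/u}.
\]
Let $\alpha$ be the multiplicative function which agrees with $\theta$ on prime powers, except that $\alpha(p)=A$ for $p>y$.

For a non-negative multiplicative function with $\alpha(p)\ll1$ and $\sum_p\sum_{j\ge2}\alpha(p^j)p^{-j}\log p^j\ll1$, one has
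\[
\sum_{q\le R}\alpha(q)\ll\frac{R}{\log R}\sum_{q\le R}\frac{\alpha(q)}{q},
\]
by \cite[Theorem 01]{HT}. The hypotheses hold by Lemma \ref{l:mean} and \eqref{eq:theta}. The primes which split completely in $K$ have density $1/[K:\Q]$. Hence
\begin{equation}\label{eq:alpha}
\sum_{q\le R}\alpha(q)\ll R(\log y)^{-\delta_0/[K:\Q]}u^A\ll R(\log R)^{-\delta}
\end{equation}
for small $\delta>0$. If $V\ge R$ this proves the lemma, by periodicity, since $\theta\le\alpha$. We may therefore suppose that $R^{1/4}\le V\le R$. Throughout, $f$ denotes the cube-full part of $q$. There are $O(F^{1/3})$ cube-full numbers up to $F$.

\medskip
We begin with the contribution $\mc{M}^*$ from vectors with $g^*(\v)=0$. We claim that
\begin{equation}\label{eq:dual}
\mc{M}^*\ll R^{1-1/120+\ve}(V^9+R^3).
\end{equation}
In proving this we may assume that $V\ge R^{1/3}$. For cube-free $b$ we have $\la_b(\v)\ll b^{1/2+\ve}$, by Lemmas \ref{l:p} and \ref{l:p2}. Thus
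\[
\mc{M}^*\ll R^{3/2+\ve}\sum_{f\le R}f^{-2}\Psi_f,\qquad
\Psi_f=\sum_{|\v|\le V,\ g^*(\v)=0}\Phi_f(\v).
\]

Suppose first that $f>R^{3/5}$. For $\rho\le V$, the points with $|\v|\ll V$ within distance $O(\rho)$ of the real hypersurface $g^*=0$ have volume $O(\rho V^8)$, by Wongkew's theorem \cite{Wo}. So the relevant vectors lie in $O(V^8f^{-8/3})$ cubes of side $f^{1/3}$. Lemma \ref{l:full} gives $\Psi_f\ll f^{4/3+\ve}V^8$. These $f$ contribute
\[
\ll R^{3/2-1/5+\ve}V^8\le R^{1-1/30+\ve}V^9.
\]

Suppose next that $f=k^2l\le R^{3/5}$, so that $k\le V$. Pila \cite[Theorem A]{Pi} has shown that an absolutely irreducible affine hypersurface of degree $\Delta$ in $\A^9$ has $O_{\Delta,\ve}(H^{7+1/\Delta+\ve})$ integer points of height at most $H$, uniformly in its coefficients. (This bound is put to a similar use in \cite{BBGW}.) Thus each class modulo $k$ contains $O((V/k)^{29/4})$ of our vectors. By Lemma \ref{l:full}, the sum of $\Phi_f$ over the classes modulo $k$ is $O(f^{1+\ve}k^9)$. Hence
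\[
\Psi_f\ll f^{1+\ve}k^{7/4}V^{29/4}=f^{15/8+\ve}l^{-7/8}V^{29/4}.
\]
The Euler product for $\sum_f f^{-1/4-\ve}l^{-7/8}$ converges. So these $f$ contribute
\[
\ll R^{3/2+3/40+\ve}V^{29/4}\le R^{1-1/120+\ve}V^9.
\]
This proves \eqref{eq:dual}.

\medskip
From now on $G=g^*(\v)$ is non-zero, and $\log|G|\ll\log R$. Write $q=dc^2f$, with $d,c,f$ pairwise coprime and $d,c$ square-free. Then
\[
|\la_q(\v)|\le A^{\omega(dc)}(d,G)^{1/2}(c,G)f^{-1/2}\Phi_f(\v).
\]
Consider the pairs $(q,\v)$ for which $(d,G)c^2f>y$. For these we insert the factor $((d,G)c^2f/y)^{1/10}\ge1$. We have
\[
\prod_{p\mid G}(1+Ap^{-2/5})\le\exp\big(O((\log R)^{3/5})\big).
\]
On writing $\mc{Z}=\exp((\log R)^{2/3})$, it follows that
\[
\sum_{d\le R/(c^2f)}A^{\omega(d)}(d,G)^{3/5}\ll\frac{R\mc{Z}}{c^2f},\qquad
\sum_{c}A^{\omega(c)}\frac{(c,G)}{c^{9/5}}\ll\mc{Z}.
\]
Summing over $\v$ by Lemma \ref{l:full}, we see that these pairs contribute
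\[
\ll \frac{R\mc{Z}^2}{y^{1/10}}\sum_{f\le R}f^{-2/5+\ve}(V^9+f^3)\ll\frac{RV^9}{\log R}+R^{4-1/15+\ve}.
\]

For the remaining pairs we have $(d,G)\le y$ and $m:=c^2f\le y$. Write $q=st$, where $s$ contains the prime factors not exceeding $y$, and $t$ contains the others. Then $t$ is square-free and coprime to $G$, so that
\[
|\la_q(\v)|\le A^{\omega(t)}|\la_s(\bar t\v)|.
\]
If $s\le R^{1/4}$ we sum over $\v$ in classes modulo $s$, and obtain $O(V^9\alpha(q))$. This is satisfactory, by \eqref{eq:alpha}.

If $s>R^{1/4}$ we use instead the bound
\[
|\la_q(\v)|\le|\la_m(\bar d\v)|A^{\omega(d)}\sum_{b\mid(d,G),\ b\le y}b^{1/2}.
\]
Here $bm\le y^2\le V$, and $g^*$ has at most $A^{\omega(b)}b^8$ zeros modulo $b$. The sum over $\v$ is therefore $O(V^9\beta(q))$, where $\beta(q)=\theta(m)(A+A^2)^{\omega(d)}$ is multiplicative. With $\sigma=1/\log y$, Rankin's trick and \eqref{eq:theta} give
\[
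\sum_{q\le R,\ s>R^{1/4}}\beta(q)\le R\sum_{q\le R}\frac{\beta(q)}{q}\Big(\frac{s}{R^{1/4}}\Big)^{\sigma}
\ll R\exp(-u/4)(\log R)^{O(1)}.
\]
This is $O(R/\log R)$, and the lemma is proved.
\end{proof}

We return to \eqref{eq:delta}. By Lemma \ref{l:int}, the terms with $\v\ne\ma{0}$ contribute
\[
\ll P^6\sum_{R,V}R^{-4}\Big(1+\frac{PV}{R}\Big)^{-7/2}\Big(1+\frac{V}{P^{1/2}}\Big)^{-10}\mc{M}(R,V),
\]
where $R$ and $V$ run over powers of $2$ with $2\le R\ll Q$ and $V\ge1$. The first term in Lemma \ref{l:M} produces
\begin{align*}
&\ll P^6\sum_{R,V}\frac{R^{1/2}V^{11/2}}{P^{7/2}(\log R)^{\delta}}\Big(1+\frac{V}{P^{1/2}}\Big)^{-10}\\
&\ll P^6\sum_R\frac{(R/Q)^{1/2}}{(\log R)^{\delta}}\ll\frac{P^6}{(\log P)^{\delta}}.
\end{align*}
The second produces
\[
\ll P^6(\log P)\sum_RR^{-\delta}(1+P/R)^{-7/2}\ll P^{6-\delta}\log P.
\]

It remains to consider $\v=\ma{0}$. Lemmas \ref{l:p}, \ref{l:p2} and \ref{l:full} show that the multiplicative function $q^{-9}S_q(\ma{0})$ is $O(q^{-7/2+\ve})$ for cube-free $q$, and $O(q^{-1/2+\ve})$ for cube-full $q$. Hence $\mathfrak{S}$ converges absolutely. By Lemma \ref{l:int} and dominated convergence, the terms with $\v=\ma{0}$ contribute $(\mathfrak{S}\mathfrak{I}+o(1))P^6$.

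Finally, $\mathfrak{S}$ is the absolutely convergent product of the $p$-adic densities of zeros of $g$. By Hensel's lemma, such a density is positive when $g$ has a non-singular zero in $\Z_p^9$. This completes the proof of Theorem \ref{asym}.

\section{Proof of Theorem \ref{main}: linear sections}

The hypothesis $n\ge10+s(g_0)$ implies that $g_0$ is absolutely irreducible, and hence that $g$ is. Theorem \ref{main} follows at once from the next two lemmas. The first is a variant of the local analysis of Davenport and Lewis \cite[\S2]{DL}.

\begin{lem}\label{l:loc}
Suppose that $g$ satisfies the hypotheses of Theorem \ref{main} and is not exceptional. Then $g$ has a non-singular zero in $\Z_p^n$ for every $p$.
\end{lem}

\begin{proof}
Let $\x_0\in\Z_p^n$ be a zero of $g$. We may suppose that it is singular, so that $g(\x_0+\y)=g_1(\y)+g_0(\y)$ for a quadratic form $g_1$ over $\Q_p$.

Suppose first that $g_1\ne0$. We claim that $g_1$ has a zero $\y_0\in\Q_p^n$ with $g_0(\y_0)\ne0$. If $g_1$ has a non-singular zero, then its zeros are Zariski dense in a quadric or a hyperplane, and the claim follows from the irreducibility of $g_0$. Otherwise $g_1$ has rank $r\le4$, and vanishes on a subspace of codimension $r$. If $g_0$ vanished on this subspace we could write $g_0=L_1Q_1+\cdots+L_rQ_r$, with linear forms $L_i$ and quadratic forms $Q_i$. This would give $s(g_0)\ge n-1-2r\ge n-9$, contrary to hypothesis. The claim follows.

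Now choose $\y$ close to $\y_0$ with $g_1(\y)\ne0$. Then $t=-g_1(\y)/g_0(\y)$ is a simple root of $g(\x_0+t\y)$, and it is as small as we please. It yields the required zero.

Suppose instead that $g_1=0$, so that $g$ is conical. Then $g_0$ has a non-trivial zero over $\Q_p$. For $n\ge10$ this is the theorem of Demyanov and Lewis \cite{Le}, and for $n=9$ it holds because $g$ is not exceptional. If this zero is singular we may choose coordinates so that $g_0=y_1Q(y_2,\ldots,y_n)+C(y_2,\ldots,y_n)$. Here $Q\ne0$ by non-degeneracy, and solving for $y_1$ gives a non-singular zero. We add a small multiple of a non-singular zero of $g_0$ to $\x_0$.
\end{proof}

\begin{lem}\label{l:glob}
Suppose that $n\ge10+s(g_0)$, and that $g$ has a non-singular zero in $\Z_p^n$ for every $p$. Then $g$ has infinitely many integer zeros.
\end{lem}

\begin{proof}
We first reduce to $n=9$, by slicing as in \cite[\S6]{BHB}. A general $8$-dimensional linear subspace of $\bfP^{n-1}$ misses the singular locus of $g_0$. By Bertini's theorem we may assume, after a unimodular change of variables, that $g_0(x_1,\ldots,x_9,0,\ldots,0)$ is non-singular. This form is the cubic part of
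\[
g^{(\ma{c})}(x_1,\ldots,x_9)=g(x_1,\ldots,x_9,\ma{c})
\]
for every $\ma{c}\in\Z^{n-9}$.

For large $p$, Deligne's estimate for exponential sums shows that $g^{(\ma{c})}$ has $p^8+O(p^{9/2})$ zeros modulo $p$, uniformly in $\ma{c}$. At most $2^9$ of them are singular. So there is a $p_0$, independent of $\ma{c}$, such that $g^{(\ma{c})}$ has a non-singular zero in $\Z_p^9$ for all $p>p_0$.

For $p\le p_0$ the non-singular zeros of $g$ in $\Z_p^n$ are Zariski dense in the irreducible hypersurface $g=0$. One of them, $\y_p$ say, therefore has $\partial g/\partial x_1\ne0$. Choose $\ma{c}$ to be $p$-adically close to the last $n-9$ coordinates of $\y_p$ for each $p\le p_0$. By Hensel's lemma, $g^{(\ma{c})}$ then has a non-singular zero at these primes too.

We may thus assume that $n=9$ and that $g_0$ is non-singular. If $g$ is not conical we apply Theorem \ref{asym}.

Otherwise $g(\x)=g_0(\x-\x_0)$ with $\x_0\in\Q^9$, and for each $p$ there is a non-trivial zero $\z_p$ of $g_0$ with $\x_0+\z_p\in\Z_p^9$. Let $S$ be the set of primes at which $\x_0$ is not integral. Hooley \cite{H1,H2} showed that the projective hypersurface $g_0=0$ satisfies the Hasse principle and weak approximation. So $g_0$ has a primitive integer zero $\z$ which is projectively close to $\z_p$ for each $p\in S$. By the Chinese Remainder Theorem there are infinitely many $\mu\in\Q$, integral outside $S$, for which $\mu\z-\z_p\in\Z_p^9$ for all $p\in S$. Each $\x_0+\mu\z$ is an integer zero of $g$.
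\end{proof}

This completes the proof of Theorem \ref{main}. The strong approximation property stated in the introduction follows on applying Lemma \ref{l:glob} to $g(m\x+\ma{b})$, where $m$ is a sufficiently divisible product of the given primes and $\ma{b}\in\Z^n$ approximates the given zeros.

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers. \emph{Ast\'erisque} \textbf{100} (1982).

\bibitem{Be} C. Bernert, Small solutions to homogeneous and inhomogeneous cubic equations. arXiv:2310.02039.

\bibitem{BBGW} D. Bonolis, T. Browning, J. Glas and V.Y. Wang, The Artin--Davenport conjecture on cubic forms. arXiv:2610.08226.

\bibitem{BHB} T.D. Browning and D.R. Heath-Brown, Integral points on cubic hypersurfaces. \emph{Analytic number theory: essays in honour of Klaus Roth}, 75--90, Cambridge Univ. Press, 2009.

\bibitem{DL} H. Davenport and D.J. Lewis, Non-homogeneous cubic equations. \emph{J. London Math. Soc.} \textbf{39} (1964), 657--671.

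\bibitem{De} P. Deligne, La conjecture de Weil, I and II. \emph{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307, and \textbf{52} (1980), 137--252.

\bibitem{HT} R.R. Hall and G. Tenenbaum, \emph{Divisors}. Cambridge Univ. Press, 1988.

\bibitem{HB10} D.R. Heath-Brown, Cubic forms in ten variables. \emph{Proc. London Math. Soc.} \textbf{47} (1983), 225--257.

\bibitem{HB96} D.R. Heath-Brown, A new form of the circle method, and its application to quadratic forms. \emph{J. reine angew. Math.} \textbf{481} (1996), 149--206.

\bibitem{H1} C. Hooley, On nonary cubic forms. \emph{J. reine angew. Math.} \textbf{386} (1988), 32--98.

\bibitem{H2} C. Hooley, On nonary cubic forms, II. \emph{J. reine angew. Math.} \textbf{415} (1991), 95--165.

\bibitem{H8} C. Hooley, On octonary cubic forms. \emph{Proc. London Math. Soc.} \textbf{109} (2014), 241--281.

\bibitem{Il} L. Illusie, Autour du th\'eor\`eme de monodromie locale. \emph{Ast\'erisque} \textbf{223} (1994), 9--57.

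\bibitem{K80} N.M. Katz, Sommes exponentielles. \emph{Ast\'erisque} \textbf{79} (1980).

\bibitem{K89} N.M. Katz, Perversity and exponential sums. \emph{Adv. Stud. Pure Math.} \textbf{17} (1989), 209--259.

\bibitem{ESDE} N.M. Katz, \emph{Exponential sums and differential equations}. Princeton Univ. Press, 1990.

\bibitem{La} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil. \emph{Publ. Math. IH\'ES} \textbf{65} (1987), 131--210.

\bibitem{Le} D.J. Lewis, Cubic homogeneous polynomials over $p$-adic number fields. \emph{Ann. of Math.} \textbf{56} (1952), 473--478.

\bibitem{Pi} J. Pila, Density of integral and rational points on varieties. \emph{Ast\'erisque} \textbf{228} (1995), 183--187.

\bibitem{Pl} P.A.B. Pleasants, Cubic polynomials over algebraic number fields. \emph{J. Number Theory} \textbf{7} (1975), 310--344.

\bibitem{Sk} C.M. Skinner, Forms over number fields and weak approximation. \emph{Compositio Math.} \textbf{106} (1997), 11--29.

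\bibitem{Wo} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.} \textbf{159} (1993), 177--184.

\end{thebibliography}

\end{document}
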